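\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thrm}{Theorem}
\newtheorem*{ws}{Theorem {\rm(Weyl--Schouten)}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\def\obs{\medskip\noindent{\bf Remark. }}
\def\M{\mathbf{M}}
\def\cp{\mathbb{CP}^1}

\begin{document}

\title[Rational null-geodesics and null covectors]{Rational null-geodesics
and the cone of null covectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Belgun's theorem that a connected complex
conformal manifold with a rational null-geodesic is conformally flat. A
holomorphic covariant tensor vanishes in the direction of any foliation
by curves that has a rational leaf. We apply this to the Weyl and
Cotton-York tensors, regarded as covariant tensors on the cone of null
covectors.
\end{abstract}

\maketitle

\section{Introduction}

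The null-geodesics of a holomorphic conformal structure are Riemann
surfaces. On the flat model, the smooth quadric, they are projective
lines, and one may ask whether such a null-geodesic can occur in a curved
manifold. Ye \cite{ye} excluded this for projective manifolds. Belgun
\cite[Theorem 4]{bel} excluded it in general: a single immersed rational
null-geodesic forces a connected conformal manifold, compact or not, to be
conformally flat. Our purpose is a short proof of this statement
(section 3, Theorem \ref{main}).
\smallskip

Belgun determines the normal bundle and the deformations of the curve by
means of Jacobi fields and theorems of Grothendieck, Reeb and Kodaira.
Dimension 3 then requires a separate twistorial argument, based on the
LeBrun correspondence and on \cite{belW}. The shortest earlier proof known
to us is that of Biswas and McKay \cite[\S\S3--4]{bm}, which builds on work of
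Hwang and Mok \cite{hm}. Their result is more general, since it allows any
rational curve and other Cartan geometries. To obtain Belgun's theorem
from their argument, one constructs the normal Cartan connection of the
conformal structure, develops the curve into the quadric, and splits the
tangent and adjoint bundles along it by Grothendieck's theorem. One then
studies the iterated covariant derivatives of the Cartan curvature, and
concludes by the maximality of a parabolic subalgebra of
$\mathfrak{so}(n+2,\mathbb{C})$.
\smallskip

The proof below needs no Cartan connection, splitting theorem, deformation
theory, twistor space or representation theory, and it is the same in all
dimensions $n\ge3$. We work on the manifold of non-zero null
\emph{covectors} $p$, \emph{without projectivizing it}. This manifold is
foliated by lifts of null-geodesics, and on it the Weyl tensor $W$ becomes
an ordinary covariant tensor, $p\circ W$, with no conformal weight. One
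vanishing statement about foliations (section 3, Proposition \ref{van})
then disposes first of the Weyl tensor and next of the Cotton-York tensor.
The global input is that $\cp$ is simply-connected and that its cotangent
bundle has negative degree. The local input is the classical
Weyl--Schouten criterion, which \cite{bel} also uses.
\smallskip

The ingredients have precedents. The Hamiltonian description of
null-geodesics is classical; see LeBrun \cite{leb} for the holomorphic
case. Belgun already uses the triviality of the normal bundle of a rational
leaf, on the projectivized tangent cone. Invariants of cone structures are
shown to vanish along lifted rational curves in \cite[\S3]{hn}. Proposition
\ref{van} is a variant of the familiar vanishing of covariant tensors on
rationally connected varieties \cite[IV.3]{kol}, and the idea of proving
vanishing to infinite order along one curve is used in \cite[\S4]{bm}. Our
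contribution is the reduction of the theorem to that Proposition by means
of the tensor $p\circ W$.
\bigskip

Section 2 collects the classical local facts that we need, and section 3
contains the proof. Manifolds are complex and connected; maps, bundles and
tensors are holomorphic.

\section{Conformal structures and their curvature}

\begin{defi}
A \emph{metric} is a holomorphic field of non-degenerate symmetric
bilinear forms on the tangent spaces. A \emph{conformal structure} $c$ on
an $n$-manifold $\M$ is given by metrics on the sets of an open covering,
proportional on the overlaps; their local multiples by nowhere vanishing
functions are the \emph{local metrics} of $c$. We call $(\M,c)$
\emph{conformally flat} if there is a flat local metric around each point.

A \emph{rational null-geodesic} is an immersion $\gamma:\cp\to\M$ whose
tangent vectors are null and which is locally, in a suitable parameter, a
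geodesic of a local metric.
\end{defi}

For $n=1$ there are no null directions. For $n=2$ the two fields of null
directions have local first integrals $x,y$, and $dx\,dy$ is a flat local
metric. We therefore assume $n\ge3$.

Let $g$ be a local metric, $\nabla$ its Levi-Civita connection, and
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Put
$h=\frac1{n-2}\bigl(\mathit{Ric}-\frac{\mathit{Scal}}{2(n-1)}\,g\bigr)$,
and use $g$ to regard $h$ also as an endomorphism. The \emph{Weyl tensor}
and the \emph{Cotton-York tensor} are
\begin{align*}
W(X,Y)Z&=R(X,Y)Z-h(Y,Z)X+h(X,Z)Y\\
&\qquad\qquad-g(Y,Z)hX+g(X,Z)hY,\\
C(X,Y,Z)&=(\nabla_Xh)(Y,Z)-(\nabla_Yh)(X,Z).
\end{align*}
The tensor $W$ has the algebraic symmetries of $R$, and its Ricci
contraction is zero. For $g'=e^{2f}g$ one has $W'=W$ and
$C'=C+df\circ W$. Hence $W$ is a globally defined tensor on $\M$, and so
is $C$ if $W=0$. For these facts and the next one, see \cite{sch} or
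\cite[\S28]{eis}.

\begin{ws}
If $W=0$ and $C=0$, then $(\M,c)$ is conformally flat.
\end{ws}

\obs The classical proof holds unchanged for holomorphic metrics. The
system $\nabla\theta=h+\theta\otimes\theta-\frac12g(\theta,\theta)g$, for
a 1-form $\theta$, has integrability condition $C+\theta\circ W=0$, so the
Frobenius theorem provides local solutions. As $\nabla\theta$ is symmetric,
locally $\theta=df$. The system then says that $h'=0$ for the metric
$g'=e^{2f}g$, which is therefore flat.

\section{Rational null-geodesics of conformal manifolds}

We shall twice use the monodromy theorem on the simply-connected curve
$\cp$, in the following form.
\begin{itemize}
\item[$(*)$] Suppose that a vector bundle on $\cp$ has local frames, over
the sets of an open covering, with locally constant transition matrices.
Then it has a global frame, related to each of them by a locally constant
matrix.
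\end{itemize}

\subsection{Foliations with a rational leaf}
Our first statement involves no conformal geometry.

\begin{prop}\label{van}
Let $N$ be a connected complex manifold and $L\subset TN$ a line
subbundle. Suppose that some immersion $\varphi:\cp\to N$ is tangent to
$L$. Then every holomorphic section $\tau$ of $(T^*N)^{\otimes(k+1)}$,
$k\ge0$, satisfies
$$\tau(\xi,\cdot,\dots,\cdot)=0\qquad\text{for all }\xi\in L,$$
at all points of $N$.
\end{prop}

\begin{proof}
Put $E=\varphi^*T^*N$ and $K=T^*\cp\simeq\varphi^*L^*$. Restriction of
covectors to $L$ gives an exact sequence
$$0\to F\to E\to K\to0.$$
Near any point of $N$ there are coordinates $(t,z_1,\dots,z_r)$ in which
$\partial/\partial t$ spans $L$, and the $dz_i$ give a local frame of $F$.
For a second system of this kind we have $\partial z'_i/\partial t=0$, so
the transition matrix $(\partial z'_i/\partial z_j)$ is locally constant
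along $\varphi$. By $(*)$, the bundle $F$ is trivial.

It follows that
\begin{equation}\label{h0}
H^0(\cp,K^j\otimes E^{\otimes m})=0\qquad\text{for all }j\ge1,\ m\ge0.
\end{equation}
Indeed, this holds for $m=0$ because $\deg K^j<0$, and it passes from $m$
to $m+1$ by the exact sequence
$$0\to(K^j\otimes E^{\otimes m})^{\oplus r}\to K^j\otimes E^{\otimes(m+1)}
\to K^{j+1}\otimes E^{\otimes m}\to0.$$

Restricting the first argument of $\tau$ to $L$, we get a section $\sigma$
of $L^*\otimes(T^*N)^{\otimes k}$ over $N$. Suppose that
$\sigma\not\equiv0$. Since $N$ is connected, $\sigma$ has a finite order
of vanishing at each point of $N$. Let $m\ge0$ be the least of these
orders at the points of $\varphi(\cp)$. At such points all partial
derivatives of $\sigma$ of order less than $m$ are zero, so those of order
$m$ transform as a tensor under changes of coordinates and frames. They
define a holomorphic section of $K\otimes E^{\otimes(k+m)}$, which is
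non-zero by the choice of $m$. This contradicts (\ref{h0}).
\end{proof}

\subsection{Null covectors and conformal flatness}
We can now prove Belgun's theorem.

\begin{thrm}\label{main}
A connected complex conformal manifold $(\M,c)$ that admits a rational
null-geodesic $\gamma:\cp\to\M$ is conformally flat.
\end{thrm}

\begin{proof}
Let $N\subset T^*\M$ be the set of non-zero null covectors, with
projection $\pi:N\to\M$. For a local metric $g$, it is defined, away from
the zero section, by the vanishing of
$H(x,p)=\frac12\sum g^{ij}(x)p_ip_j$. Since $\partial H/\partial p\ne0$
there, $N$ is a smooth hypersurface and $\pi$ is a submersion. In an
orthonormal basis, a fiber of $\pi$ consists of the $a+ib$ with
$a,b\in\mathbb{R}^n$ orthogonal and of equal non-zero length. This set is
connected for $n\ge3$, so $N$ is connected.

The geodesic flow of $g$ is generated by the Hamiltonian vector field
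$$\xi_g=\sum_i\Bigl(\frac{\partial H}{\partial p_i}
\frac{\partial}{\partial x^i}-\frac{\partial H}{\partial x^i}
\frac{\partial}{\partial p_i}\Bigr):$$
its integral curves are the curves $s\mapsto g(dx/ds,\cdot)$, where $x(s)$
is an affinely parametrized geodesic. The field $\xi_g$ is tangent to $N$,
and at the covector $p=g(V,\cdot)$ we have
\begin{equation}\label{proj}
\pi_*\xi_g=V.
\end{equation}
Replacing $g$ by $ug$ replaces $H$ by $H/u$. As $H=0$ on $N$, we get
$\xi_{ug}=\xi_g/u$ on $N$. Thus the fields $\xi_g$ span a globally defined
line subbundle $L\subset TN$.

\begin{lem}\label{lift}
The curve $\gamma$ lifts to an immersion $\varphi:\cp\to N$ tangent to $L$.
\end{lem}

\begin{proof}
Every lift of $\gamma$ is an immersion, because $\gamma$ is one. Near a
point of $\cp$, choose a local metric $g$ and an affine parameter $s$.
Then $g(d\gamma/ds,\cdot)$ is a local lift tangent to $L$, and so are its
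non-zero constant multiples (rescale $s$). There are no others. Indeed, a
lift tangent to $L$ is an integral curve of $\xi_g$ in some local
parameter $s'$, so it equals $g(d\gamma/ds',\cdot)$ with $s'$ affine, and
$ds'/ds$ is constant.

The local lifts tangent to $L$ are therefore frames, with locally constant
ratios, of a line subbundle of $\gamma^*T^*\M$. By $(*)$ there is a global
one.
\end{proof}

So Proposition \ref{van} applies to $(N,L)$. We use it first for the
covariant tensor defined at $p\in N$ by
$$\tau_p(A_1,A_2,A_3)=p\bigl(W(\pi_*A_1,\pi_*A_2)\,\pi_*A_3\bigr),
\qquad A_1,A_2,A_3\in T_pN.$$
This formula involves no choice of metric, so $\tau$ is holomorphic on all
of $N$. Fix $x\in\M$ and a metric $g$ near $x$, and write
$w(V,X,Y,Z)=g(W(V,X)Y,Z)$ on $T_x\M$. By (\ref{proj}) and the surjectivity
of $\pi_*$, the identity $\tau(\xi_g,\cdot,\cdot)=0$ reads
\begin{equation}\label{null}
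w(V,X,Y,V)=0\qquad\text{for all }X,Y\text{ and all null }V.
\end{equation}
For fixed $X,Y$, the left side is a quadratic form in $V$ vanishing on the
null cone, hence a multiple of $g(V,V)$ (evaluate it on $e_j\pm ie_k$,
$j\ne k$, for an orthonormal basis). Its trace is the Ricci contraction of
$W$, which is zero. So (\ref{null}) holds for \emph{all} $V$, that is, $w$
is skew in its first and last arguments. It is also skew in the first two
and in the last two, so it is totally skew. The first Bianchi identity now
gives $3w=0$. Hence $W=0$ on $\M$.

Consequently $C$ is a global tensor on $\M$, and we use Proposition
\ref{van} again, for $\tau=\pi^*C$. It gives $C(V,\cdot,\cdot)=0$ for every
null vector $V$. The null vectors span each tangent space, so $C=0$. By
the Weyl--Schouten theorem, $(\M,c)$ is conformally flat.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bel} F.~A. Belgun, \emph{Null-geodesics in complex conformal
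manifolds and the LeBrun correspondence}, J. Reine Angew. Math.
\textbf{536} (2001), 43--63; arXiv:math/0002225 (numbering as on arXiv).

\bibitem{belW} F.~A. Belgun, \emph{On the Weyl tensor of a self-dual
complex 4-manifold}, Trans. Amer. Math. Soc. \textbf{356} (2004),
853--880.

\bibitem{bm} I. Biswas, B. McKay, \emph{Holomorphic Cartan geometries and
rational curves}, Complex Manifolds \textbf{3} (2016), 145--168;
arXiv:1005.1472 (numbering as on arXiv).

\bibitem{eis} L.~P. Eisenhart, \emph{Riemannian Geometry}, Princeton
University Press, 1926.

\bibitem{hm} J.-M. Hwang, N. Mok, \emph{Uniruled projective manifolds with
irreducible reductive $G$-structures}, J. Reine Angew. Math. \textbf{490}
(1997), 55--64.

\bibitem{hn} J.-M. Hwang, K. Neusser, \emph{Cone structures and parabolic
geometries}, Math. Ann. \textbf{383} (2022), 715--759; arXiv:2010.14958.

\bibitem{kol} J. Koll\'ar, \emph{Rational Curves on Algebraic Varieties},
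Springer, 1996.

\bibitem{leb} C. LeBrun, \emph{Spaces of complex null geodesics in
complex-Riemannian geometry}, Trans. Amer. Math. Soc. \textbf{278} (1983),
209--231.

\bibitem{sch} J.~A. Schouten, \emph{\"Uber die konforme Abbildung
$n$-dimensionaler Mannigfaltigkeiten mit quadratischer Ma\ss bestimmung
auf eine Mannigfaltigkeit mit euklidischer Ma\ss bestimmung}, Math. Z.
\textbf{11} (1921), 58--88.

\bibitem{ye} Y.-G. Ye, \emph{Extremal rays and null geodesics on a complex
conformal manifold}, Internat. J. Math. \textbf{5} (1994), 141--168.

\end{thebibliography}

\end{document}
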